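# Uniform bounds for extensions of Weyl modules, and Hemmer's generic cohomology conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group in characteristic $p>0$, with Weyl modules $\Delta(\lambda)$ and dual Weyl modules $\nabla(\lambda)$. For a partition $\lambda$ of $d$, let $S^\lambda$ be the Specht module of the symmetric group $\Sigma_d$ in characteristic $p$. We settle two problems by one method.

**Boundedness.** Dodge [Do] and Lyle [Ly] showed that $\dim\operatorname{Hom}_G(\Delta(\lambda),\Delta(\mu))$ is unbounded if the rank of $G$ grows. For a fixed root system, the best previous results I know are the following.

- The dimension is at most 1 for $GL_3$. This is due to Cox and Parker [CP] for $p>2$, and to Maliakas and Stergiopoulou [MS2] for $p=2$.
- The dimension is at most 1 for various special pairs of weights, for instance when one partition is a hook [MS1].
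- Erdmann, Hannabuss and Parker [EHP, §1.2] asked, for $SL_2$, whether $\dim\operatorname{Ext}^i(\Delta(\lambda),\Delta(\mu))$ is bounded. They record the known bounds for $i\le2$. For $\lambda=0$ they prove a bound for each fixed $i$, and show that it must grow at least exponentially with $i$.

**Theorem A.** *For every root system $\Phi$ and every $i\ge0$ there is a constant $c(\Phi,i)$ such that*
$$\dim\operatorname{Ext}^i_G(\Delta(\lambda),\Delta(\mu))\le c(\Phi,i)$$
*for all primes $p$, all $G$ with root system $\Phi$, and all dominant weights $\lambda,\mu$.*

To my knowledge this is new even for $i=0$ and $G=GL_4$ in a fixed characteristic. The analogous statement for simple modules is false, already for $SL_2$ and $i=2$ [St].

**Generic cohomology.** Hemmer conjectured that $H^i(\Sigma_{p^ad},S^{p^a\lambda})$ stabilizes as $a$ grows, uniformly in $d$ and $\lambda$ ([H1, Conjecture 8.1.2]; [H2, Problem 5.7]). This was known for $i=0$, and for $i=1$ with $p$ odd [H1, DG]. The analogue for Young modules is proved in [CHN]. We prove the conjecture in every degree and every characteristic.

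**Theorem B.** *Fix $p$ and $i$. There is a constant $c$ such that for every $d$, every partition $\lambda$ of $d$ and every $a\ge c$,*
$$H^i(\Sigma_{p^ad},S^{p^a\lambda})\cong H^i(\Sigma_{p^{a+1}d},S^{p^{a+1}\lambda}).$$

The method also gives a generic formula for Weyl modules. Let $B$ be the Borel subgroup corresponding to the positive roots.

**Theorem C.** *Fix $p$ and $i$, and let $G$ be semisimple and simply connected, or $GL_n$. There is a constant $c$ such that for all $a\ge c$ and all dominant $\lambda,\mu$,*
$$\operatorname{Ext}^i_G(\Delta(p^a\lambda),\Delta(p^a\mu))\cong H^i(B,k_{p^a(\mu-\lambda)}).$$

We do not compute the constants.

**Method.** A Hom space between Weyl modules is the solution space of a linear system on one weight space (compare [MS1]). The equations come from divided powers $E^{(t)}$ of raising operators. Their coefficients are binomial coefficients, so they are governed by base-$p$ digits.

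We impose these equations one digit at a time. The equations with $t<p^e$ express invariance under a Frobenius kernel, and near an extremal weight they depend only on the weights modulo $p^e$. This periodicity lets us compare two local versions of the system at each torus-fixed point of the flag variety. The two versions are supported in opposite directions, and all three theorems come from this.

The decomposition by local cohomology is Kempf's [Ke]. The use of $\bigoplus_dH_*(\Sigma_d,V^{\otimes d})$ in §7 follows [CHN]. We use standard facts about rational cohomology from [Jan] freely.

## 2. Setting

Dimensions are unchanged by field extension, so we work with split groups over $k=\mathbb F_p$. Write $B=TU$, and let $U_{(e)}$ and $B_{(e)}$ be the $e$-th Frobenius kernels. By Kempf vanishing and Frobenius reciprocity,
$$\operatorname{Ext}^i_G(\Delta(\lambda),M)=H^i(B,M\otimes k_{-\lambda})=H^i(U,M)_\lambda. \tag{1}$$
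Passing to the simply connected cover of the derived group changes neither $U$ nor the $U$-module $\Delta(\mu)$. We may therefore assume that $G$ is semisimple and simply connected, or $GL_n$.

Let $\Lambda$ be the character lattice and $Q^+=\mathbb N\Phi^+$. For $I\subseteq\Phi^+$ put $\sigma_I=\sum_{\beta\in I}\beta$. Fix an injective homomorphism $\operatorname{ht}:\Lambda\to\mathbb R$ that is at least 1 on positive roots. Fix a norm on $\Lambda\otimes\mathbb R$ with $\|\gamma\|\le\operatorname{ht}\gamma$ for $\gamma\in Q^+$.

The weights of $k[U]$ lie in $-Q^+$. The Hochschild complex therefore shows that $H^*(B,k)=k$, and gives:

**(N)** A module for $B$ or $U_{(e)}T$ whose weights all have negative height has no cohomology.

Let $X$ be either $G/B$ or, when $G=GL(V)$, the projective space $\operatorname{Proj}\operatorname{Sym}V$. Let $\mathcal D$ be the bounded below derived category of $B$-equivariant quasi-coherent sheaves on $X$ with coherent cohomology. For $K\in\mathcal D$ and a $B$-stable locally closed set $Z$, put
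$$H^i_B(K)=H^i(B,R\Gamma(X,K)),\qquad H^i_{B,Z}(K)=H^i(B,R\Gamma_Z(X,K)).$$

Let $\Pi\supseteq\Lambda$ be the lattice of $B$-equivariant line bundles, written additively and given some norm. Write $K(L)=K\otimes L$. For $x\in X^T$, let $\operatorname{wt}_xL$ be the weight of the fibre of $L$ at $x$. Then $\Pi=\Lambda\oplus\Pi_x$, where $\Pi_x=\ker\operatorname{wt}_x$.

Fix an ample $\Theta\in\Pi$. Its weights at the fixed points are distinct, so we can totally order $X^T$ by
$$y\succ x\iff \operatorname{ht}\operatorname{wt}_y\Theta>\operatorname{ht}\operatorname{wt}_x\Theta .$$
All these choices can be made independently of $p$.

The standard affine chart at $x\in X^T$ is an $N_xT$-equivariant product $A_x=N_x\times S_x$ with the following properties.

- The group $N_x\subseteq U$ is the product of the root groups for a subset $\Phi_x\subseteq\Phi^+$. The Bruhat cell $C_x=Bx$ is $N_x\times\{x\}$.
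- The ring $k[S_x]$ is polynomial, and the weights of its generators are positive roots.
- Some cocharacter of $T$ contracts $A_x$ to $x$.

On $A_x$, an equivariant coherent sheaf $E$ is the pullback of its restriction to $S_x$. Hence
$$\Gamma(A_x,E)=k[N_x]\otimes\Gamma(S_x,E|_{S_x}),\qquad H^j_{C_x}(A_x,E)=k[N_x]\otimes H^j_{\{x\}}(S_x,E|_{S_x}). \tag{2}$$
A finite $T$-graded free resolution over $k[S_x]$ gives a finite set $\Omega\subset\Lambda$ such that the second factors have weights in $\Omega+Q^+$ and $\Omega-Q^+$, respectively. All the modules in (2) have finite-dimensional weight spaces.

## 3. The truncated systems

In this section $K\in\mathcal D$ is bounded and lies in degrees $\ge0$. **When $K=\mathcal O_X$, all constants in this section are independent of $p$.**

Fix $x\in X^T$. For $e\ge0$, the group scheme $H_e=U_{(e)}N_xT$ preserves $A_x$ and $C_x$. Define
$$r^i_{x,e}(L)=\dim H^i\big(H_e,R\Gamma(A_x,K(L))\big),\qquad m^i_{x,e}(L)=\dim H^i\big(H_e,R\Gamma_{C_x}(A_x,K(L))\big).$$
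These numbers vanish for $i<0$, and are finite by Lemma 3 below. We omit $x$ when it is clear. The letter $f$ stands for either $r$ or $m$. Put $\Psi=\Phi^+\setminus\Phi_x$.

**Lemma 1 (adding one digit).** *For $e\ge1$,*
$$f^i_e(L)\le f^i_{e-1}(L)+\sum_{\emptyset\ne I\subseteq\Psi}\Big(f_{e-1}^{\,i-|I|}(L-p^{e-1}\sigma_I)+f_e^{\,i-|I|-1}(L-p^e\sigma_I)\Big).$$

*Proof.* Let $Y=B/N_xT$. Its cotangent space $W$ at the base point has weights $-\Psi$. The space $Y_e=B/H_e$ is $Y$ with $B$ acting through the $e$-th power of Frobenius, and the projection $Y_{e-1}\to Y_e$ is the Frobenius map.

Push the de Rham complex of $Y_{e-1}$ forward to $Y_e$, and take the fibre at the base point. By the Cartier isomorphism, we obtain a complex $D$ of $H_e$-modules with
$$D^s=\operatorname{ind}_{H_{e-1}}^{H_e}\textstyle\bigwedge^sW^{(e-1)},\qquad H^s(D)=\bigwedge^sW^{(e)}.$$
Let $M$ be a bounded complex of $H_e$-modules. The triangle $k\to D\to\tau_{\ge1}D$ and Shapiro's lemma give
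$$\dim H^i(H_e,M)\le\sum_{s\ge0}\dim H^{i-s}\big(H_{e-1},{\textstyle\bigwedge^s}W^{(e-1)}\otimes M\big)+\sum_{s\ge1}\dim H^{i-s-1}\big(H_e,{\textstyle\bigwedge^s}W^{(e)}\otimes M\big).$$
Now filter the exterior powers by characters. ∎

**Lemma 2 (supports).** *There are a finite set $\Omega\subset\Lambda$, equal to $\{0\}$ if $K=\mathcal O_X$, and constants $b_i\ge0$, such that:*

*(a) If $m^j_e(L)\neq0$, then $\operatorname{wt}_xL\in Q^+-\Omega$.*

*(b) If $r^j_e(L)\ne0$ and $j\le i$, then $\operatorname{ht}\operatorname{wt}_xL\le b_ip^e$.*

*(c) For fixed $L$ and all large $e$, we have $m^j_e(L)=\dim H^j_{B,C_x}(K(L))$.*

*Proof.* Apply (2) to the cohomology sheaves of $K$. The modules in (2) are $N_x$-injective. For $e=0$ this gives (a), and shows that $r^j_0(L)\neq0$ implies $\operatorname{ht}\operatorname{wt}_xL\le b$ for a constant $b\geq 0$.

Now use Lemma 1 and induction on $e$ and $j$. This proves (a) in general. It also shows that $r_e^j(L)\ne0$ implies $\operatorname{ht}\operatorname{wt}_xL\le b+jhp^e$, where $h$ is the largest height of a root. This proves (b).

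For (c), let $M=R\Gamma_{C_x}(X,K(L))$. This is a complex of $B$-modules, and the heights of the weights of its cohomology are bounded above. Since $Y_e$ is affine, $H^j(H_e,M)=H^j(B,M\otimes k[Y_e])$. All weights of $k[Y_e]/k$ have height at most $-p^e$. For large $e$, (N) therefore gives $H^j(H_e,M)=H^j(B,M)$. ∎

Define $\tilde r$ and $\tilde m$ like $r$ and $m$, with $U_{(e)}T$ in place of $H_e$. They are finite, because $U_{(e)}$ is finite and the weight spaces in (2) are finite-dimensional. Put $\pi_x(\delta)=\dim k[N_x]_{-\delta}$.

**Lemma 3 (periodicity).** *We have*
$$\tilde f^i_e(L)=\sum_{\delta\in Q^+}\pi_x(\delta)f^i_e(L-p^e\delta),\qquad f^i_e(L)=\sum_{I\subseteq\Phi_x}(-1)^{|I|}\tilde f^i_e(L-p^e\sigma_I). \tag{3}$$
*Both $f^i_e(L)$ and $\tilde f^i_e(L)$ depend only on $L$ modulo $p^e\Pi_x$.*

*Proof.* Let $M$ be either of the two complexes in the definition. The $p^e$-th powers of functions on $A_x$ are $U_{(e)}$-invariant. So $H^i(U_{(e)},M)$ is a module over $k[N_x]^{p^e}=k[N']$, where $N'=U_{(e)}N_x/U_{(e)}$, with a compatible action of $N'$.

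By descent along the torsor $N'\to\operatorname{Spec}k$,
$$H^i(U_{(e)},M)\cong k[N']\otimes H^i(U_{(e)},M)^{N'},$$
compatibly with $T$. This module is $N'$-acyclic, so the second factor is $H^i(U_{(e)}N_x,M)$. Taking weight zero gives the first formula, and the second is its inverse.

A bundle $J\in\Pi_x$ has a nowhere vanishing $T$-invariant section on $A_x$, by the graded Nakayama lemma. The $p^e$-th power of this section trivializes $p^eJ$ equivariantly for $U_{(e)}T$. This proves periodicity for $\tilde f$, and (3) gives it for $f$. ∎

**Lemma 4 (comparison).** *Given $i$ and $\kappa$, there is a constant $\kappa'$ such that, for all $e\ge0$ and all $L$ with $\|\operatorname{wt}_xL\|\le\kappa p^e$,*
$$|r^i_{x,e}(L)-m^i_{x,e}(L)|\le\kappa'\sup m^j_{y,e}(L').$$
*The supremum is over $y\succ x$, $j\le i+1$, and $L'\in L+p^e\Pi$ with $\|\operatorname{wt}_yL'\|\le\kappa'p^e$. An empty supremum is $0$.*

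*Proof.* By (3), it suffices to prove such a bound for $|\tilde r^i_{x,e}(L)-\tilde m^i_{x,e}(L)|$. By periodicity we may assume $\|L\|=O(p^e)$, and then replace $L$ by
$$L_1=L+up^e(\Theta-\operatorname{wt}_x\Theta).$$
Here $u$ is a large integer, chosen below independently of $e$ and $L$. We compare both numbers with
$$g=\dim H^i\big(U_{(e)}T,R\Gamma(X,K(L_1))\big).$$

*Step 1: $g=\tilde r^i_{x,e}(L_1)$.* Let the depth of a line bundle be its least degree on a Schubert curve. We claim that there is a constant $c$ such that the restriction map
$$R\Gamma(X,K(J))\to R\Gamma(A_x,K(J))$$
is a quasi-isomorphism in weight $\operatorname{wt}_xJ+\nu$ whenever $J\in\Pi$ has depth at least $c(1+\|\nu\|)$.

First let $K=\mathcal O_X$. Higher cohomology vanishes and restriction is injective, so we only need the two weight spaces to have equal dimension. On projective space this is a count of monomials. On $G/B$ it follows from Kostant's multiplicity formula and Weyl group symmetry: in the stated range around the extremal weight, the formula reduces to a single value of the partition function.

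For general $K$, choose a bounded above $T$-equivariant resolution by finite sums of line bundles. Both functors have finite cohomological dimension, so only a fixed finite part of the resolution matters. The claim follows.

The Hochschild complex of $U_{(e)}T$ in degrees at most $i+2$ involves only weights of norm $O(p^e)$ in the coefficient module. Also $\operatorname{wt}_xL_1=\operatorname{wt}_xL$ has norm $O(p^e)$, while the depth of $L_1$ is at least $(u-O(1))p^e$. These implied constants do not depend on $u$. For large $u$, the claim proves Step 1.

*Step 2: comparing $g$ with $\tilde m$.* Filter $X$ by closed unions of cells, adding one cell at a time. The long exact sequences of local cohomology give
$$|g-\tilde m^i_{x,e}(L_1)|\le\sum_{y\ne x}\ \sum_{j=i-1}^{i+1}\tilde m^j_{y,e}(L_1).$$
If $y\prec x$ and $u$ is large, then by (2) all weights of $H^*_{C_y}(X,K(L_1))$ have negative height. These terms vanish by (N). Now fix $u$.

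If $y\succ x$, expand $\tilde m^j_{y,e}(L_1)$ by (3). We have $\|\operatorname{wt}_yL_1\|=O(p^e)$, so by Lemma 2(a) only a fixed finite set of $\delta$ can contribute. This gives the stated bound. ∎

## 4. Proof of Theorem A

**Proposition 5.** *Let $X=G/B$ and $K=\mathcal O_X$. For each $x$, $i$ and $\kappa\ge1$, the numbers $r^i_{x,e}(L)$ and $m^i_{x,e}(L)$ are bounded as $p,e,L$ vary subject to $\|\operatorname{wt}_xL\|\le\kappa p^e$.*

*Proof.* Use descending induction on $x$ in the order $\succ$. Lemma 4 then gives:

(†) For every $i$ and $\kappa$, the difference $r^i_e(L)-m^i_e(L)$ is bounded in the stated range.

Now use induction on $i$, for all $\kappa$ simultaneously. There is nothing to prove for $i<0$. By (†) it suffices to bound $m^i_e(L)$. By Lemma 2(a) we may assume that $\gamma=\operatorname{wt}_xL$ lies in $Q^+$.

Suppose $e\ge1$ and $\operatorname{ht}\gamma<p^{e-1}$. Then Lemmas 1 and 2(a) give $m^i_e(L)\le m^i_{e-1}(L)$, and we still have $\|\gamma\|\le\kappa p^{e-1}$. Repeating this step, we may assume that
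$$e=0\quad\text{or}\quad\operatorname{ht}\gamma\ge p^{e-1}.$$
By (†) it now suffices to bound $r^i_e(L)$. At level zero, $r^i_0(L)\le\dim k[S_x]_{-\gamma}\le1$.

Put $\kappa_1=\kappa+b_i+\operatorname{ht}\sigma_{\Phi^+}$. Consider a level $t$ with $1\le t\le e$ and $\|\gamma\|\le\kappa_1p^t$. The level $t=e$ is one such. Apply Lemma 1 to $r^i_t(L)$. The terms of level $t$ on the right have degree less than $i$ and fibre weights of norm $O(p^t)$, so they are bounded by induction. There are two cases.

- If $\operatorname{ht}\gamma>\kappa_1p^{t-1}$, all terms of level $t-1$ vanish by Lemma 2(b). Then $r^i_t(L)=O(1)$.
- Otherwise $\|\gamma\|\le\kappa_1p^{t-1}$. The terms of level $t-1$ and degree less than $i$ are then bounded by induction. So $r^i_t(L)\le r^i_{t-1}(L)+O(1)$, and we continue at level $t-1$.

The second case requires $p^{e-1}\le\kappa_1p^{t-1}$, hence $e-t\le\log_2\kappa_1$. After a bounded number of steps we therefore reach the first case or level zero. ∎

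Fix $p$ and $L$, and let $e\to\infty$. Proposition 5 with $\kappa=1$ and Lemma 2(c) bound $\dim H^j_{B,C_x}(L)$ independently of $p$ and $L$. Summing over the cells bounds $\dim H^j_B(L)$.

Let $q=\dim X$. Let $L_\mu$ be the $G$-equivariant line bundle with weight $\mu$ at the $B$-fixed point. For dominant $\mu$, Kempf vanishing and Serre duality give $R\Gamma(X,\omega_X(L_\mu))=\Delta(\mu)[-q]$. By (1),
$$\operatorname{Ext}^i_G(\Delta(\lambda),\Delta(\mu))=H_B^{i+q}(\omega_X(L_\mu-\lambda)). \tag{4}$$
This proves Theorem A. ∎

## 5. Generic vanishing and Theorem C

From now on $p$ is fixed. Put $w=|X^T|$.

**Proposition 6.** *Let $K\in\mathcal D$. Suppose that $H^j_{B,C_x}(K)=0$ for all $x$ and all $j\le i+w$. Then there is an $a$ such that $H^j_B(K(L))=0$ for all $j\le i$ and all $L\in p^a\Pi$.*

*Proof.* Replace $K$ by $\tau_{\le i+w}K$ and shift degrees, so that §3 applies. List the fixed points as $x_1\succ\dots\succ x_w$. Say that a statement about $(e,L)$ *holds from $a$ on* if it holds for all $e\ge a$ and all $L\in p^a\Pi$.

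We show that, for $x=x_s$ and $j\le i+w-s$, the equalities $r^j_e(L)=m^j_e(L)=0$ hold from some $a$ on. The proposition then follows from Lemma 2(c) and the cell filtration.

Use induction on $s$, and then on $j$. There is an $a_1$ from which the following both hold:

- $r^j_e(L)=m^j_e(L)$, by Lemma 4 and induction on $s$. The supremum in Lemma 4 is zero for every value of $\kappa$.
- $r_e^{j'}(L)=m_e^{j'}(L)=0$ for all $j'<j$, by induction on $j$.

By Lemma 1, for $L\in p^{a_1}\Pi$ the sequence $m^j_e(L)$ is non-increasing for $e\ge a_1$. Its first term equals $r^j_{a_1}(L)$. By Lemma 2(a) and (b), this term vanishes unless $\operatorname{wt}_xL$ lies in the finite set
$$\{\gamma\in Q^+-\Omega:\ \operatorname{ht}\gamma\le b_jp^{a_1}\}.$$
Choose $a\ge a_1$ so large that this set contains no nonzero element of $p^a\Lambda$, and that $m^j_a(0)=0$. The latter is possible by the hypothesis and Lemma 2(c).

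Let $L\in p^a\Pi$ and $e\ge a$. If $\operatorname{wt}_xL\ne0$, then $m^j_e(L)=0$ by the choice of $a$. Otherwise $L\in p^a\Pi_x$, and periodicity gives
$$m^j_e(L)\le m^j_a(L)=m^j_a(0)=0.\qquad∎$$

Applying the proposition to a cone gives the following.

**Corollary 7.** *Suppose that a map $K'\to K$ in $\mathcal D$ induces isomorphisms on $H^j_{B,C_x}$ for all $x$ and all $j\le i+w+1$. Then there is an $a$ such that $H^i_B(K'(L))\cong H^i_B(K(L))$ for all $L\in p^a\Pi$.*

*Proof of Theorem C.* Let $o$ be the $B$-fixed point of $X=G/B$. Consider its equivariant fundamental class $k_o[-q]\to\omega_X$.

At $o$, it maps $k$ onto the socle of $H^q_{\{o\}}(\omega_X)$, and the quotient has weights of negative height. At $x\ne o$, the local cohomology of $\omega_X$ along $C_x$ has weights in $-\sigma_{\Phi_x}-Q^+$, again of negative height.

By (N), the map induces isomorphisms on all $H^j_{B,C_x}$. Apply Corollary 7 in degree $i+q$ to $L=p^a(L_\mu-\lambda)$, and use (4). ∎

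## 6. Stability on projective space

**Proposition 8.** *Let $X=\mathbb P^{n-1}$ and $K\in\mathcal D$, and fix $i$. There is an $a_0$ such that*
$$H^i_B(K(p^aL))\cong H^i_B(K(p^{a+1}L))\quad\text{for all }a\ge a_0\text{ and all }L\in\Pi.$$

*Proof.* Let $F^*$ be pullback of equivariant sheaves along the Frobenius maps of $X$ and $B$. It is exact, with right adjoint $E\mapsto(F_{X*}E)^{B_{(1)}}$. Let $\mathcal F$ be the derived functor of this adjoint. The Hochschild complex of $B_{(1)}$ shows that $\mathcal F$ preserves $\mathcal D$. For $B$-stable locally closed $Z$ we have natural identifications
$$H^*_B((\mathcal FK)(L))=H^*_B(K(pL)),\qquad H^*_{B,Z}(\mathcal FK)=H^*_{B,Z}(K). \tag{5}$$

Let $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_n=X$ be the $B$-stable linear subspaces. The cells are $C_t=Z_t\setminus Z_{t-1}$. For $0\le s<t\le n$, put
$$I_{s,t}=\ker(\mathcal O_{Z_t}\to\mathcal O_{Z_s}).$$

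*Step 1: the proposition holds for $I_{s,t}$.* The group $H^*_{B,C_u}(\mathcal O_{Z_t})$ is zero for $u>t$ by support, and for $u<t$ by (N). For $u=t$ it is $H^*(B,k[C_t])$, which equals $k\cdot1$ by (N) applied to $k[C_t]/k$.

So the Frobenius map $\mathcal O_{Z_t}\to\mathcal F\mathcal O_{Z_t}$ induces isomorphisms on all $H^*_{B,C_u}$. By the five lemma, so does $I_{s,t}\to\mathcal FI_{s,t}$. Corollary 7 and (5) complete this step.

We also see that $\bigoplus_uH^*_{B,C_u}(I_{s,t})$ has dimension 1 if $s=0$, and dimension 2 otherwise.

*Step 2: a basis for the local cohomology of $K$.* Supports in the $Z_t$ give a finite filtration of the complex of vector spaces computing $H^*_B(K)$. The graded pieces have finite-dimensional cohomology in each degree, by Lemma 2(c) applied to truncations of $K$.

We use the standard normal form ("barcode") of a filtered complex. Up to filtered quasi-isomorphism, our complex is a direct sum of complexes $kz$ and $kz\to k\,dz$, where $dz$ has strictly lower filtration level than $z$. Hence there is a family of classes
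$$z\in H^{j}_{B,Z_t\setminus Z_s}(K),\qquad (j,s,t)\text{ depending on }z,$$
with the following property. Their images in $H^j_{B,C_t}(K)$, together with their boundaries in $H^{j+1}_{B,C_s}(K)$ when $s>0$, form a basis of $\bigoplus_uH^*_{B,C_u}(K)$. Keep only the finitely many $z$ with $j\le i+n+1$.

*Step 3: realizing these classes by maps.* Frobenius powers of an ideal are cofinal with its ordinary powers. Therefore
$$H^*_{B,Z_t}(K)=\varinjlim_e\operatorname{Ext}^*_{\mathcal D}(F^{e*}\mathcal O_{Z_t},K).$$
By the five lemma and adjunction,
$$H^j_{B,Z_t\setminus Z_s}(K)=\varinjlim_e\operatorname{Ext}^j_{\mathcal D}(F^{e*}I_{s,t},K)=\varinjlim_e\operatorname{Hom}_{\mathcal D}(I_{s,t}[-j],\mathcal F^eK).$$
Under this identification, a map corresponds to the image of the section $1\in H^0_{B,Z_t\setminus Z_s}(I_{s,t})$.

Choose one $e$ at which all the retained classes $z$ are represented. We obtain a map
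$$K'=\bigoplus_zI_{s,t}[-j]\longrightarrow\mathcal F^eK.$$
By naturality and the dimension count in Step 1, the local cohomology of each summand maps isomorphically onto the span of the one or two basis vectors belonging to $z$. So the map induces isomorphisms on $H^j_{B,C_u}$ for all $u$ and all $j\le i+n+1$.

Corollary 7 and (5) now give $H^i_B(K(p^{a+e}L))\cong H^i_B(K'(p^aL))$ for all large $a$, uniformly in $L$. Step 1 finishes the proof. ∎

## 7. Proof of Theorem B

Let $V=k^n$ and $G=GL(V)$. Put
$$\mathcal A_d=V^{\otimes d}\otimes^{\mathbf L}_{k\Sigma_d}k,\qquad \mathcal A=\bigoplus_{d\ge0}\mathcal A_d.$$
Thus $\mathcal A$ is the free $E_\infty$-algebra on $V$ in the derived $\infty$-category of rational $G$-modules. Write $\mathcal H_t$ for its $t$-th homology, and $\mathcal A^{[i]}$ for the truncation that retains $\mathcal H_0,\dots,\mathcal H_i$. We have $\mathcal H_0=P:=\operatorname{Sym}V$.

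Let $\lambda$ be a partition of $d$ with at most $n$ parts. Since $V^{\otimes d}$ has a Weyl filtration, $\operatorname{Ext}_G^{>0}(V^{\otimes d},\nabla(\lambda))=0$. Moreover
$$\operatorname{Hom}_G(V^{\otimes d},\nabla(\lambda))\cong\operatorname{Hom}_G(\Delta(\lambda),V^{\otimes d})=(V^{\otimes d})^U_\lambda=S^\lambda,$$
where the last equality is James's kernel intersection theorem [Jam, 17.18]. By adjunction,
$$H^i(\Sigma_d,S^\lambda)\cong\operatorname{Ext}^i_G(\mathcal A_d,\nabla(\lambda))\cong\operatorname{Ext}^i_G(\mathcal A^{[i]}_d,\nabla(\lambda)). \tag{6}$$

Forgetting the $G$-action, $\mathcal H_*$ is the $n$-th tensor power of the algebra $\bigoplus_\ell H_*(\Sigma_\ell,k)$. Nakaoka [Na] proved that $H_t(\Sigma_{\ell-1},k)\to H_t(\Sigma_\ell,k)$ is always injective, and is bijective for $\ell>2t$. Hence:

**(F)** $\mathcal H_t$ is a free $P$-module of finite rank, generated in degrees at most $2t$.

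The next lemma will make the constant independent of the number of parts.

**Lemma 9.** *If $\lambda$ has at least $4i+2$ nonzero parts, all divisible by $p$, then $H^i(\Sigma_d,S^\lambda)=0$.*

*Proof.* Let $n$ be the number of parts. By (F), $\mathcal H_t$ has a $G$-stable filtration with quotients $P\otimes M$, where $M$ is a polynomial representation of degree at most $2t$. Use (6), contravariant duality and (1), and filter the dual of $M$ by characters of $B$. It then suffices to show
$$H^{i-t}(U,DV)_{\lambda-\tau}=0$$
for $0\le t\le i$ and every $\tau$ with at most $2t$ nonzero coordinates. Here $DV$ is the divided power algebra.

Write $U=U'\ltimes U''$, where $U'$ is the product of the $2i+1$ root groups for the coordinate pairs $(1,2),(3,4),\dots,(4i+1,4i+2)$. Filter $DV$ so that $U''$ acts trivially on the associated graded module, which is $DV$ as a $U'T$-module.

A central series of $U''$ with root groups as quotients shows that each weight of $H^u(U'',k)$ is a sum of at most $u$ multiples of roots. Such a weight has at most $2u$ nonzero coordinates. By the Hochschild–Serre spectral sequence, it suffices to show that $H^v(U',DV)_\eta=0$ whenever $t+u+v=i$ and $\eta$ differs from $\lambda$ in at most $2t+2u$ coordinates.

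On at least $2v+1$ of the coordinate pairs, $\eta$ agrees with $\lambda$. On such a pair its entries are $(b,c)$ with $p\mid b$ and $c>0$. The raising operator satisfies
$$E\,e_1^{(b)}e_2^{(c)}=(b+1)\,e_1^{(b+1)}e_2^{(c-1)}\neq0.$$
So the corresponding Künneth factor has no cohomology in degree zero. Hence $H^*(U',DV)_\eta$ vanishes in degrees below $2v+1$, and in particular in degree $v$. ∎

To apply Proposition 8, we must turn $\mathcal A^{[i]}$ into a complex of sheaves. Let $P_b=\operatorname{Sym}(V^{(b)})\subseteq P$ be the subring of $p^b$-th powers.

**Lemma 10.** *For each $i$ there is a $b$ such that $\mathcal A^{[i]}$ is represented by a bounded complex of $G$-equivariant $P_b$-modules with finitely generated homology.*

*Proof.* We use two standard facts about associative ($E_1$) algebras [Lu, §§7.3.5, 7.4.1].

- The Postnikov map $\mathcal A^{[t]}\to\mathcal A^{[t-1]}$ is a square-zero extension by $\mathcal H_t[t]$.
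- The associative cotangent complex of an algebra $R$ is the fibre of the multiplication $R\otimes R\to R$.

Put $J_b=\ker(P_b\otimes P_b\to P_b)$. By these facts, an equivariant algebra map $P_b\to\mathcal A^{[t-1]}$ lifts to $\mathcal A^{[t]}$ exactly when an obstruction class in
$$\operatorname{Ext}^{t+1}_{G,\,P_b\otimes P_b}(J_b,\mathcal H_t)$$
vanishes. This Ext group is taken in equivariant modules, and the obstruction is natural in the source algebra.

Start with $P_0=\mathcal A^{[0]}$, and suppose that $P_b\to\mathcal A^{[t-1]}$ has been constructed. Restrict it to $P_{b+c}$. By flat base change, the new obstruction is the image of the old one in
$$\operatorname{Ext}^{t+1}_{G,\,P_b\otimes P_b}(J_b^{[p^c]},\mathcal H_t),$$
where $J_b^{[p^c]}$ is the Frobenius power of the ideal.

We claim that the direct limit of these groups over $c$ is zero. Without equivariance, Deligne's formula identifies the limit, in every degree, with the cohomology of the sheaf associated with $\mathcal H_t$ on the complement of the diagonal in $\operatorname{Spec}(P_b\otimes P_b)$. That sheaf is zero there, because $\mathcal H_*$ is graded commutative and so $J_b\mathcal H_t=0$. The equivariant claim follows from the spectral sequence with terms $H^*(G,\operatorname{Ext}^*)$, since rational cohomology commutes with direct limits.

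So the obstruction vanishes for large $c$. By induction on $t$, we obtain an algebra map $P_b\to\mathcal A^{[i]}$, for some $b$, that induces the inclusion $P_b\subseteq P$.

Modules over $P_b$ in the derived category of $G$-modules form the derived category of equivariant $P_b$-modules. Finite generation follows from (F), since $P$ is finite over $P_b$. ∎

*Proof of Theorem B.* By Lemma 9, we need only treat nonempty partitions with at most $n=4i+2$ parts. Fix this $n$, and take $b$ as in Lemma 10.

Identify $\operatorname{Proj}P_b$ with $X=\mathbb P^{n-1}$, with $G$ acting through the $b$-th power of Frobenius. The part of $\mathcal A^{[i]}$ in polynomial degrees divisible by $p^b$ defines a bounded equivariant complex $\mathcal N$ on $X$ with coherent cohomology. By Serre's theorem, there is an $\ell_0$ such that
$$\mathcal A^{[i]}_{p^b\ell}\simeq R\Gamma(X,\mathcal N\otimes\mathcal O(\ell))\qquad(\ell\ge\ell_0).$$
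Put $K_0=R\mathcal Hom(\mathcal N,\omega_X)[n-1]$. Equivariant Serre duality gives
$$(\mathcal A^{[i]}_{p^b\ell})^*\simeq R\Gamma(X,K_0\otimes\mathcal O(-\ell)).$$

The subgroup $B_{(b)}$ acts trivially on $X$ and on $\mathcal O(1)$. Let $K$ be the complex of derived $B_{(b)}$-invariants of $K_0$. It is bounded below, has coherent cohomology, and is equivariant for $B/B_{(b)}\cong B$ acting in the standard way. So $K\in\mathcal D$, and $K$ depends only on $p$ and $i$.

For a partition $\lambda$ of $d\geq 1$ with at most $n$ parts, put $J_\lambda=\mathcal O(-d)\otimes k_{w_0\lambda}\in\Pi$, where $w_0$ is the longest element of the Weyl group. Recall that $\nabla(\lambda)=R\operatorname{ind}_B^Gk_{w_0\lambda}$. If $a\ge b$ and $p^{a-b}\ge\ell_0$, then (6) gives
$$H^i(\Sigma_{p^ad},S^{p^a\lambda})\cong H^i\big(B,(\mathcal A^{[i]}_{p^ad})^*\otimes k_{p^aw_0\lambda}\big)\cong H^i_B\big(K(p^{a-b}J_\lambda)\big).$$
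By Proposition 8, the last group is independent of $a$ up to isomorphism, once $a$ exceeds a constant depending only on $p$ and $i$. ∎
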